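# The smallest coherent adjunction in a strict n-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo gave finite presentations of coherent adjunctions in strict 3-categories and 4-categories. We prove the corresponding theorem for every $n\le\omega$, characterise all presentations for which it holds, and determine their minimal size. For finite $n\ge3$, exactly $5n-2$ generators and relations are necessary and sufficient. We also determine the smallest coherent walking $\omega$-equivalence.

## 1. Introduction

All higher categories are strict. Let $3\le n\le\omega$. An *$n$-presentation* is a polygraph (computad) $Q$ of dimension at most $n+1$. Its $(n+1)$-generators are read as relations, and $|Q|$ denotes the $n$-category it presents.

As in [A1], $\mathrm{Map}(Q,C)$ is the $n$-groupoid of functors $|Q|\to C$ and weakly invertible transfors, and $\theta^k$ is the free $k$-cell. The full subgroupoid $\mathrm{Map}^L(\theta^1,C)\subseteq\mathrm{Map}(\theta^1,C)$ consists of the 1-cells that have a right adjoint in the homotopy 2-category $h_2C$.

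**Definition.** An $n$-presentation $Q$ with a chosen 1-cell $l$ is *coherent* if, for every $n$-category $C$, evaluation at $l$ defines a weak equivalence
$$E_l:\mathrm{Map}(Q,C)\longrightarrow \mathrm{Map}^L(\theta^1,C).$$

### Previous results

The main theorem of [A1] gives a coherent 3-presentation with $2,2,2,4,5$ cells in dimensions $0,\dots,4$. It builds on work of Verity, Gurski and Pstrągowski on the swallowtail relation. The best result of this form that I know is Araújo's theorem for $n=4$ [A2]. He conjectures there that, for general $n$, no genuinely new coherence is needed beyond one swallowtail. I know of no lower bounds.

For $(\infty,2)$-categories, Riehl and Verity [RV] proved that a left adjoint extends essentially uniquely to the free adjunction $\mathrm{Adj}$ of Schanuel and Street [SS]. Recent proofs appear in [RR, Ab]. The Riehl–Verity computad has infinitely many generators already in dimension 3. Riehl and Shulman [RS] give finite descriptions for synthetic $\infty$-categories. In these settings all higher cells are automatically invertible, whereas a presentation must supply every inverse.

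The coherent walking $\omega$-equivalence of [HLOR] has exponentially many generators as a function of dimension. So does the conjectural self-dual model of [H].

### New results

**Theorem A.** For every finite $n\ge 3$ there is a coherent $n$-presentation with the following numbers of cells, $5n-2$ in total.

| dimension | 0 | 1 | 2 | 3 | each $k$ with $4\le k\le n$ | $n+1$ (relations) |
|---|---|---|---|---|---|---|
| cells | 2 | 2 | 2 | 4 | 5 | 3 |

There is a coherent $\omega$-presentation with $2,2,2,4,5,5,\dots$ cells. For these presentations $E_l$ is a trivial fibration. Every coherent $n$-presentation, $3\le n\le\omega$, has at least this many cells in each dimension.

**Theorem B.** An $n$-presentation $(Q,l)$ is coherent if and only if there is a trivial fibration $|Q|\to\mathrm{Adj}$ sending $l$ to the generating left adjoint. If this holds and $l$ is a generator, then $E_l$ is a trivial fibration.

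Thus all diagrams in a coherent adjunction commute: any two parallel cells of dimension at least 3 are equivalent.

The minimal presentation is recursive. One extra cell per dimension gives a closed formula. Take $l:X\to Y$, $r:Y\to X$, $\eta:1\to rl$ and $\varepsilon:lr\to1$. Write $S_l=(\varepsilon l)\circ(l\eta)$ and $S_r=(r\varepsilon)\circ(\eta r)$. Add 3-cells
$$a:S_l\to1_l,\qquad a':1_l\to S_l,\qquad b:S_r\to1_r,\qquad b':1_r\to S_r,$$
and form the three endomorphisms
$$e^1_3=a\circ a',\qquad e^2_3=b\circ b',\qquad e_3^3=(\varepsilon\circ_1 a'r)\circ(\varepsilon\circ_1 lb).$$
For $4\le k\le n$ and $i=1,2,3$, add $k$-cells $p^i_k:1\to e^i_{k-1}$ and $q^i_k:e^i_{k-1}\to1$, and put $e^i_k=q^i_k\circ p^i_k$. If $n$ is finite, impose the three relations $e^i_n=1$.

**Theorem C.** This $n$-presentation is coherent.

**Theorem D.** There is a contractible polygraph with $2,2,4,5,5,5,\dots$ generators in dimensions $0,1,2,\dots$. Every contractible polygraph with at least two objects has at least this many in each dimension.

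Section 8 proves a precise form of the statement that one swallowtail suffices for all $n$.

The main tool is a functor that raises dimension by one and turns coherent equivalences into coherent adjunctions. The small presentations use strict commutativity in an essential way, and I make no claim about weak $n$-categories.

## 2. Conventions and quoted facts

We write $\circ_i$ for composition along $i$-cells and $\partial_i^\mp$ for the $i$-source and $i$-target. Juxtaposition means $\circ_0$, and $\circ$ between $k$-cells means $\circ_{k-1}$. Inside composites, cells are identified with their identities. The symbol $1$ denotes a suitable iterated identity. A *$k$-loop* is an endomorphism of the identity $(k-1)$-cell of an object.

An *equivalence* is a weakly invertible cell, understood coinductively when $n=\omega$. In a *groupoid* all cells of positive dimension are equivalences. The truncation $\tau_nC$ identifies $n$-cells joined by a zigzag of $(n+1)$-cells, so $|Q|=\tau_nQ$. The homotopy category $h_nC$ identifies only equivalent $n$-cells.

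An $\omega$-category is *contractible* if it is nonempty and for all parallel cells $v,w$ there is a cell $v\to w$. Here any two objects count as parallel. If all $\tau_nC$ with $2\le n<\omega$ are contractible, then so is $C$.

We use the following results.

**(F1)** [LMW] For $n\le\omega$, the $n$-categories form a model category with the weak equivalences used in [A1]. Every object is fibrant. The trivial fibrations are the maps with the right lifting property against all $\partial\theta^k\to\theta^k$. Applying $\tau_n$ to an inclusion of polygraphs gives a cofibration. Weak equivalences preserve and reflect equivalences. Two objects are equivalent exactly when they are homotopic as maps from the point. By [FHM], the fibrations are the maps along which equivalences lift with prescribed source.

**(F2)** [LMW, division lemma] Composition with an equivalence is a weak equivalence of hom $\omega$-categories. In particular, whiskering by equivalences reflects equivalences.

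**(F3)** [AL] These model structures are monoidal for the biclosed Gray tensor product. Both internal homs into an $n$-category are $n$-categories. A tensor product of cells is an equivalence if one factor is.

Write $[A,C]$ for the oplax internal hom. It follows that $[A,C]=[\tau_nA,C]$ for an $n$-category $C$, and that $\mathrm{Map}(A,C)$ is the largest subgroupoid of $[A,C]$.

**(F4)** [Pol] Every $k$-cell of a polygraph $P$ is an identity or a $\circ_{k-1}$-composite of whiskered $k$-generators. Counting these generators gives a class $[v]$ in the free abelian group $\lambda_kP$ on the $k$-generators. The formula $d[v]=[\partial^+v]-[\partial^-v]$ makes $\lambda P$ a chain complex.

## 3. From equivalences to adjunctions

A *coloured* $\omega$-category is one whose objects are partitioned into two sets $L$ and $R$. Let $I$ be the walking isomorphism, with objects $x\in L$ and $y\in R$.

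Let $C$ be an $\omega$-category with chosen objects $X,Y$. For parallel 1-cells $v,w$, let $C(v,w)$ be the $\omega$-category whose objects are the 2-cells $v\to w$. Define a coloured $\omega$-category $Z(C)$ as follows. The set $L$ consists of the 1-cells $l:X\to Y$, the set $R$ consists of the 1-cells $r:Y\to X$, and
$$Z(l,l')=C(l,l'),\quad Z(r,r')=C(r',r),\quad Z(l,r)=C(lr,1_Y),\quad Z(r,l)=C(1_X,rl).\tag{1}$$
The first two kinds of cell compose by $\circ_1$, and act on the last two by whiskering and $\circ_1$. The remaining composites are
$$\big(l\xrightarrow{\varepsilon}r\xrightarrow{\eta}l'\big)=(\varepsilon l')\circ_1(l\eta),\qquad \big(r\xrightarrow{\eta}l\xrightarrow{\varepsilon}r'\big)=(r\varepsilon)\circ_1(\eta r').$$
Associativity follows from interchange. An adjunction $l\dashv r$ in $h_2C$ amounts to a pair of mutually inverse equivalences between $l$ and $r$ in $Z(C)$.

We describe the left adjoint of $Z$ by labelled strands, in the manner of Kelly and Laplaza [KL]. Let $v,w$ be parallel words in letters from $L$ and $R$. The *entries* are the $L$-letters of $v$ and the $R$-letters of $w$. The other letters are *exits*. A *diagram* $v\to w$ is a bijection from entries to exits, and its pairs are *strands*. Write $\bar v$ for the word in $\{l,r\}$ that records the colours of $v$.

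**Proposition 1.** The 2-cells of $\mathrm{Adj}$ embed in the set of diagrams. The functor $Z$ has a left adjoint $\Phi$, with $\Phi(I)=\mathrm{Adj}$. The objects of $\Phi E$ are $X,Y$, its 1-cells are the composable words in $L\sqcup R$, and
$$(\Phi E)(v,w)=\coprod_{\varphi\in\mathrm{Adj}(\bar v,\bar w)}\ \prod_{\sigma\text{ a strand of }\varphi}E(\text{entry of }\sigma,\ \text{exit of }\sigma).\tag{2}$$
The operation $\circ_0$ juxtaposes diagrams. The operation $\circ_1$ joins strands and composes their labels, and never produces a closed strand.

*Proof.* First let $E$ be a 1-category. Define $\Phi E$ as the 2-category with the stated objects and 1-cells, with one generating 2-cell of shape (1) for each arrow of $E$, and with relations saying that $E\to Z\Phi E$ is a functor. For $E=I$ this is the usual presentation of $\mathrm{Adj}$. Call the generators *caps* ($lr\to1$), *cups* ($1\to rl$) and *dots*.

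Diagrams with strands labelled by arrows of $E$ form a 2-category, if closed strands are discarded. It receives a 2-functor from $\Phi E$.

Write a 2-cell of $\Phi E$ as a sequence of layers, each a whiskered generator. Suppose that an output letter of one layer is an input letter of the next. They share exactly one letter, because a cup produces $rl$ and a cap consumes $lr$. A defining relation then merges the two layers. If a dot followed by a cap, or a cup followed by a dot or cap, share no letter, they can be interchanged.

These moves terminate: a merge reduces the number of layers, and an interchange reduces the number of pairs out of order. They do not change the number of closed strands. We obtain a *normal form*: first caps, then one possibly trivial dot on each remaining letter, then cups. It has no closed strands.

The labelled diagram of a normal form determines its caps, dots and cups. Their order does not affect the composite. Indeed, the first cap in one order joins adjacent letters of $v$, so it can be moved to the front of any other order by interchange. Now use induction, and argue dually for cups.

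Hence 2-cells of $\Phi E$ are determined by their labelled diagrams. Every labelling of a normal form in $\mathrm{Adj}$ occurs. This proves (2) for 1-categories.

For an $\omega$-category $E$, take (2) as the definition. The operations $\circ_0$ and $\circ_1$ are $\omega$-functors in the labels, so $\Phi E$ is an $\omega$-category. Let $E\to Z(C)$ be a colour-preserving $\omega$-functor. For each $k\ge1$, the $k$-cells of $E$ form a category under $\circ_0$, and the $(k+1)$-cells of $C$ form a 2-category under $\circ_0,\circ_1$. The case already proved gives a unique extension $\Phi E\to C$ preserving $\circ_0$ and $\circ_1$ in each dimension.

On the summand $\varphi$, this extension is one fixed expression in $\circ_0$ and $\circ_1$, namely a normal form of $\varphi$. It is therefore an $\omega$-functor in the labels. This proves the adjunction. ∎

We record three consequences.

**(S1)** By the adjunction, $\Phi$ preserves pushouts and turns the attachment of a $k$-cell into the attachment of a $(k+1)$-cell. Thus, if $E$ is a polygraph, $\Phi E$ is a polygraph with two objects and one $(k+1)$-generator for each $k$-generator of $E$. Also $\tau_n\Phi E=\Phi\tau_{n-1}E$ for $n\ge2$.

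**(S2)** If $E$ is contractible and both colours occur, then $\Phi E\to\mathrm{Adj}$ is a trivial fibration. Indeed, it is bijective on objects and surjective on 1-cells, and each summand in (2) is contractible.

**(S3)** The normal form shows that the only equivalences in $\mathrm{Adj}$ are identities. It also shows that the only 2-cell with target $1_X$, and the only 2-cell with source $1_Y$, are identities.

## 4. Proof of Theorem B

Choose a contractible polygraph $E$ with objects $x\in L$ and $y\in R$. One exists by successively joining all parallel pairs of cells. Put $P=\Phi E$. The inclusion $\theta^1=\Phi\{x\}\to P$ is a cofibration. We first show that
$$\mathrm{Map}(P,C)\to\mathrm{Map}^L(\theta^1,C)$$
is a trivial fibration for every $\omega$-category $C$.

**Objects.** Along any trivial fibration to $\mathrm{Adj}$, a lift of $l$ is a left adjoint. To see this, lift $r,\eta,\varepsilon$ and the two triangle identities; the last two lifts are equivalences by (F1). So evaluation does land in $\mathrm{Map}^L$.

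Conversely, if $l\dashv r$ in $h_2C$, then $l$ and $r$ are equivalent in $Z(C)$. Since $E$ is a cylinder object for the point, there is a map $E\to Z(C)$ sending $x,y$ to $l,r$. Its transpose $P\to C$ extends $l$.

**Higher cells.** The inclusion $\{x\}\to E$ is a trivial cofibration, so $E\sqcup_{\{x\}}E$ is contractible. By (S1) and (S2),
$$P\sqcup_{\theta^1}P=\Phi(E\sqcup_{\{x\}}E)\longrightarrow\mathrm{Adj}$$
is a trivial fibration. Hence both inclusions of $P$ into this pushout are trivial cofibrations.

Put $A=[P,C]$ and $B=[\theta^1,C]$. By (F3), the restriction $\mathrm{res}:A\to B$ is a fibration, and both projections $A\times_BA\to A$ are trivial fibrations.

Let $F,G$ be parallel cells of $\mathrm{Map}(P,C)$, and let $u:\mathrm{res}\,F\to\mathrm{res}\,G$ be an equivalence. Lift $u$ to an equivalence $v:F\to G'$. The cells $(G',G)$ and $(G,G)$ of $A\times_BA$ are parallel. Lift $1_G$ along the second projection to a cell $(w,1_G):(G',G)\to(G,G)$. It is an equivalence by (F1), and $\mathrm{res}\,w$ is an identity. Thus $w\circ v:F\to G$ is an equivalence lifting $u$, as required.

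**Arbitrary presentations.** We now work in $n$-categories. By (F3), the conclusion just proved also holds for $\tau_nP$. By (S1) and (S2), $\tau_nP\to\mathrm{Adj}$ is a trivial fibration.

Suppose that $|Q|\to\mathrm{Adj}$ is a trivial fibration preserving $l$. Lifting under $\theta^1$ gives a weak equivalence $\tau_nP\to|Q|$ between cofibrant objects. By (F3) and Ken Brown's lemma, it induces weak equivalences on $[-,C]$, and hence on $\mathrm{Map}(-,C)$. So $Q$ is coherent. If $l$ is a generator, then $\theta^1\to|Q|$ is a cofibration, so $E_l$ is also a fibration.

Conversely, let $Q$ be coherent. Evaluating at the identity functor shows that $l$ is a left adjoint in $|Q|$. Hence there is a map $F:\tau_nP\to|Q|$ preserving $l$. By two out of three, $\mathrm{Map}(F,C)$ is a weak equivalence for every $n$-category $C$.

For cofibrant $A$, (F1) and (F3) identify $\pi_0\mathrm{Map}(A,C)$ with the homotopy classes of maps $A\to C$. By Yoneda, $F$ is a weak equivalence. A homotopy inverse gives a weak equivalence $|Q|\to\mathrm{Adj}$ preserving $l$ up to equivalence. By (S3), it preserves $l$ exactly and is a trivial fibration. ∎

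## 5. Tools for proving contractibility

The first lemma is an Eckmann–Hilton argument.

**Lemma 2.** Let $\alpha:c\to e$ and $\alpha':e\to c'$ be $k$-cells, where $k\ge3$. Suppose that $c$, the source of $c$, and $\alpha'\circ\alpha$ are equivalences. Then $\alpha$ and $\alpha'$ are equivalences.

*Proof.* Passing to an iterated hom, we may assume $k=3$. Whisker by an inverse of the source of $c$, and then by 2-equivalences on both sides. By (F2), this reduces us to the case where $c,e,c'$ are endomorphisms of some $1_x$ and $c\simeq1$.

The monoidal category $h_1\mathrm{End}(1_x)$ is strictly commutative. Up to isomorphisms, $\alpha$ and $\alpha'$ are arrows $p:1\to e$ and $q:e\to1$ in it with $q\circ p=1$. Then
$$p\circ q=p\otimes q=(e\otimes q)\circ(p\otimes e)=(e\otimes q)\circ(e\otimes p)=1_e.\qquad∎$$

**Lemma 3.** In a 2-category, let $i:A\to B$ and $z:B\to A$ satisfy $zi\cong1_A$. If $1_B$ is a retract of $iz$, then $iz\cong1_B$.

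*Proof.* Put $e=iz$. Take $p:1\to e$ and $q:e\to1$ with $q\circ p=1$, and let $\delta=p\circ q$. The 2-cell $zqi$ is a split epimorphism between 1-cells isomorphic to $1_A$. Since $\mathrm{End}(1_A)$ is commutative, it is invertible. Interchange gives
$$\delta=(qe)\circ(ep)=(eq)\circ(pe).$$
By the first formula, $z\delta=(zqiz)\circ(zep)$ is a monic idempotent, and hence an identity. So $zq$ is invertible. By the second formula, $\delta=(izq)\circ(pe)$ is a monic idempotent, and hence an identity. ∎

The next lemma adapts the classical Hurewicz argument.

**Lemma 4.** Let $P$ be a polygraph and $2\le n<\omega$. Suppose that $\tau_nP$ is a groupoid, that $\tau_1P$ is contractible, and that $H_k(\lambda P)=0$ for $2\le k\le n$. Then $\tau_nP$ is contractible.

*Proof.* Homotopy groups detect weak equivalences of groupoids [A1, Lemma 5.6]. Suppose that $\Pi=\pi_m(\tau_nP,x)$ is the first nonzero one, so that $2\le m\le n$. Let $B\subseteq\tau_mP$ consist of $x$, its identities and its $m$-loops. These loops form the group $\Pi$, and the inclusion is a weak equivalence.

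Factor the inclusion as a trivial cofibration $B\to B'$ followed by a trivial fibration $B'\to\tau_mP$. Lift $P\to\tau_mP$ to $B'$, preserving $x$. Compose with a retraction $B'\to B$, which exists because $B$ is fibrant.

The resulting map $\rho:P\to B$ sends each $m$-loop $w$ at $x$ to its class in $\Pi$. Indeed, the lift of $w$ and this class are parallel in $B'$ and have the same image in $\tau_mP$, so an $(m+1)$-cell joins them.

On $m$-cells, $\rho$ is given by a homomorphism $\lambda_mP\to\Pi$ that vanishes on boundaries. The class $[w]$ is a cycle, and hence a boundary. So $\rho(w)=0$ for every $w$, a contradiction. ∎

## 6. Small contractible polygraphs

Let $E_2$ have objects $x,y$, 1-generators $f:x\to y$ and $g:y\to x$, and 2-generators
$$a:s\to1_x,\qquad a':1_x\to s,\qquad b:fg\to1_y,\qquad b':1_y\to fg,$$
where $s=gf$. Then $\tau_1E_2=I$, and the 2-cycles have basis $a+a'$, $b+b'$, $a'+b$. Put
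$$z=a\circ(gbf)\circ(a's):s\to1_x,\qquad \vartheta=z\circ a'.$$
Note that $[\vartheta]=(a+a')+(a'+b)$.

**Lemma 5.** Let $E_2\to G$ be an $\omega$-functor. Suppose that $a,a',\vartheta$ become equivalences and that $b\circ b'\simeq1$ in $G$. Then $b,b',f,g$ become equivalences.

*Proof.* The formula for $\vartheta$ shows that $gbf$ is an equivalence, and hence so is $(fg)b(fg)$. In the monoidal category $h_1G(y,y)$, the unit is a retract of $fg$. So the arrow $b$ is a retract of the invertible arrow $(fg)b(fg)$, and is itself invertible. The claims for $b',f,g$ follow. ∎

The *tower* on a 2-cell $o_2:v\to v$ consists of generators $p_k:1\to o_{k-1}$ and $q_k:o_{k-1}\to1$ for all $k\ge3$, where $o_k=q_k\circ p_k$. It satisfies
$$dp_k=-dq_k=[o_{k-1}],\qquad [o_k]=p_k+q_k.\tag{3}$$

**Lemma 6.** After applying $\tau_n$, where $2\le n<\omega$, the cells $p_k,q_k$ with $k\ge4$ are equivalences. In particular $q_3\circ p_3\simeq1$. If $v$ is an equivalence, then so are $p_3$ and $q_3$.

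*Proof.* For $k>n$ these cells are identities. If $p_{k+1}$ is an equivalence, then so is $q_k\circ p_k$. Apply Lemma 2 and descend. ∎

### 6.1 Six cells per dimension: proof of Theorem C

Let $E$ be $E_2$ with towers on $a\circ a'$, on $b\circ b'$, and on $(fa')\circ(bf)$. The classes of these three cells form a basis of the 2-cycles. By (3), $H_k(\lambda E)=0$ for $k\ge2$.

Let $G=\tau_nE$ with $2\le n<\omega$. By Lemma 6, $a\circ a'\simeq1$ and $b\circ b'\simeq1$. Also $1_{fgf}$ is a retract of $(fa')\circ(bf)$ in $h_2G(x,y)$. Whisker this retraction by $g$, precompose with $a's$, and postcompose with $as$. Since $(as)\circ(sa')=a'\circ a$, we find that $1_s$ is a retract of $a'\circ z$ in $h_2G(x,x)$.

Composing further with $a'$ and $a$ shows that $1$ is a retract of $\vartheta$. Lemma 2 gives $z\circ a'=\vartheta\simeq1$. Lemma 3 now shows that $a'$ is an equivalence, and hence so is $a$. By Lemmas 5 and 6, all generators of positive dimension are equivalences. By Lemma 4, $G$ is contractible.

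Under $\Phi$, the cells $x,y,f,g$ become $l,r,\varepsilon,\eta$. The $n$-category presented in Theorem C is $\Phi\tau_{n-1}E$, or $\Phi E$ when $n=\omega$. So (S2) and Theorem B prove Theorem C. ∎

### 6.2 An auxiliary polygraph

To save one cell in each dimension, we replace the first and third towers by three interlocking cells. We begin with a one-object model.

A *$k$-stage*, for $k\ge2$, is a $k$-polygraph $K$ with one object, no 1-generators, and one or two *marked* $k$-loops, such that:

1. $H_i(\lambda K)=0$ for $2\le i<k$, and the classes of the marked loops form a basis of the $k$-cycles;
2. any $\omega$-functor out of $K$ that sends the marked loops to equivalences sends every cell of positive dimension to an equivalence.

In a stage, $\circ_0$ is commutative, and on $k$-loops it agrees with $\circ_{k-1}$. By Lemma 4, setting the marked loops equal to $1$ gives a contractible $k$-category. Consequently:

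**(∗)** In a $k$-stage, any two parallel cells of dimension less than $k$ are joined by a cell in each direction.

Two marked 2-generators $w_1,w_2$ form a 2-stage.

**Lemma 7.** Let $K$ be a $k$-stage and $m$ any $k$-cell of $K$. There are $k$-loops $t,t'$ and a $(k+1)$-stage obtained from $K$ by attaching three $(k+1)$-cells $p,q,\beta$, where $\beta:mt\to mt'$. Read as a relation, $q$ follows from $p$ and $\beta$.

*Proof.* For $i=2,\dots,k-1$ in turn, use (∗) to compose $m$ on both sides with $(i+1)$-cells that make its $i$-source and $i$-target identities. Call the combined operation $W$, and put $\tilde m=Wm$. This is a $k$-loop. By interchange, $W(mt)=\tilde mt$ for every $k$-loop $t$. On $(k+1)$-cells, $W$ is whiskering by cells of $K$.

*Case 1: two marked loops $w_1,w_2$.* Write $[\tilde m]=i[w_1]+j[w_2]$ and choose $N>|i|+|j|$. Put
$$t=w_1^{N+1-i}w_2^{N-j},\qquad t'=w_1^{N-i}w_2^{N-1-j}.$$
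Attach $p:1\to\tilde mt$, $\beta:mt\to mt'$ and $q:\tilde mt'\to1$. Mark the single loop $w=q\circ W\beta\circ p$.

In the old basis, $dp=(N+1,N)$ and $d\beta=(-1,-1)$. These form a basis, and $dp+d\beta+dq=0$. This proves condition 1.

Suppose that $w$ becomes an equivalence. Two applications of Lemma 2 show that $p$, $q$ and $W\beta$ do too. Then $\tilde mt\simeq1$. Since $k$-loops commute and the exponents in $t$ are positive, $w_1$ and $w_2$ become equivalences. Hence so do all positive-dimensional cells of $K$, and then $\beta$ does by (F2). This proves condition 2.

*Case 2: one marked loop $w$.* Put $t=t'=1$. Attach $p:1\to w$, $q:w\to1$ and $\beta:m\to m$.

The quotient $K/(w=1)$ is contractible, so a zigzag of whiskered copies of $p$ joins $1$ to $\tilde m$. Using $q$ for the backward steps gives cells $\xi:1\to\tilde m$ and $\xi':\tilde m\to1$ that do not involve $\beta$. Mark
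$$w_1=q\circ p,\qquad w_2=\xi'\circ W\beta\circ\xi.$$

We have $dp=-dq=[w]$ and $d\beta=0$. So $H_k$ vanishes, and the $(k+1)$-cycles have basis $p+q$, $\beta$. The coefficient of $\beta$ in $[w_2]$ is 1, which gives condition 1.

If $w_1,w_2$ become equivalences, then so do $p,q,W\beta$ by Lemma 2. Hence so does $w$, and condition 2 follows as before.

The last assertion is immediate in both cases. ∎

### 6.3 Five cells per dimension

In an $\omega$-category under $E_2$, call a cell a *scalar* if its 1-source and 1-target are $1_x$. For a cell $e$ with 1-source and 1-target $s$, and a cell $\gamma$ with 1-source and 1-target $ss$, put
$$\mathrm{tr}\,e=a\circ_1e\circ_1a',\qquad T_1\gamma=(sa)\circ_1\gamma\circ_1(sa'),\qquad T_2\gamma=(as)\circ_1\gamma\circ_1(a's).$$
For scalars $t,t'$ and a cell $c$ of the same kind as $e$, interchange gives
$$\mathrm{tr}(tet')=t(\mathrm{tr}\,e)t',\qquad T_1(etc)=et(\mathrm{tr}\,c),\qquad T_2(etc)=(\mathrm{tr}\,e)tc,\qquad \mathrm{tr}\,T_1=\mathrm{tr}\,T_2.\tag{4}$$

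For each $k\ge2$ we construct:

- a $k$-polygraph $E_k$, a $k$-stage $K_k$, and a functor $\chi:K_k\to E_k$ sending the object to $x$;
- parallel $k$-cells $e_k,c_k$ of $E_k$ with 1-source and 1-target $s$, where $c_k$ has the form $\chi(\mu)\,s\,\chi(\nu)$;
- parallel $k$-cells $\bar e_k,\bar c_k$ of $K_k$ with $\chi\bar e_k=\mathrm{tr}\,e_k$ and $\chi\bar c_k=\mathrm{tr}\,c_k$.

For $k=2$, take the 2-stage above and put
$$\chi w_1=a\circ a',\quad \chi w_2=\vartheta,\qquad e_2=a'\circ a,\quad c_2=1_s,\qquad \bar e_2=w_1^2,\quad\bar c_2=w_1.$$

For the inductive step, drop the index $k$ and suppress $\chi$. Apply Lemma 7 with $m=\bar e\bar c$ to obtain $K_{k+1}$ and $t,t'$. Form $E_{k+1}$ by attaching five cells:

- copies of $p$ and $q$, attached along $\chi$;
- the two $(k+1)$-cells of the tower on $b\circ b'$;
- one cell $\gamma:etc\to ct'e$.

Extend $\chi$ by sending $\beta$ to $\mathrm{tr}\,T_1\gamma$. By (4), this has the correct boundary, and there are cells
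$$\alpha=(T_2\gamma)\,t\bar c:\ \bar et\,c\,t\bar c\longrightarrow\bar ct'\,e\,t\bar c,\qquad \alpha'=\bar ct'\,(T_1\gamma):\ \bar ct'\,e\,t\bar c\longrightarrow\bar ct'\,c\,t'\bar e.\tag{5}$$
So the single generator $\gamma$ supplies, up to scalars, both a cell $c\to e$ and a cell $e\to c$.

By (∗), choose $\mu:\bar et\to\bar ct'$ and $\nu:t\bar c\to t'\bar e$ in $K_{k+1}$. Set
$$e_{k+1}=\alpha'\circ\alpha,\qquad c_{k+1}=\mu c\nu,\qquad \bar e_{k+1}=(\bar ct'\beta)\circ(\beta t\bar c),\qquad \bar c_{k+1}=\mu\bar c\nu.$$
The first two cells are parallel by (5). The last two both go from $\bar e\bar c^2t^2$ to $\bar e\bar c^2t'^2$, and they map to the required traces by (4). This completes the step.

The polygraph $E=\bigcup E_k$ has $2,2,4,5,5,\dots$ generators.

**Proposition 8.** The polygraph $E$ and all its truncations $\tau_nE$, $n\ge2$, are contractible.

*Proof.* We have $[\chi\beta]=\gamma$ in each dimension. The classes $[\chi w_1]$, $[\chi w_2]$ and $b+b'$ form a basis of the 2-cycles $Z_2$. Therefore
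$$\cdots\to\lambda_4E\to\lambda_3E\to Z_2\to0$$
is the direct sum of two complexes: $\lambda(\bigcup K_k)$ in degrees at least 2, and the complex (3) of the tower. Both are exact. By Lemma 4, it remains to show that $G=\tau_nE$ is a groupoid for finite $n\ge2$.

The marked $(n+1)$-loops become identities in $G$. So $\chi$ sends every positive-dimensional cell to an equivalence. In particular, $c_k$ and its iterated sources of dimension at least 2 are equivalences.

Multiplication by a scalar in the image of $\chi$ preserves and reflects equivalences. To see this, let $\sigma$ be such an $i$-cell and $e$ a $k$-cell, with $2\le i\le k$. Then
$$\sigma e=(\sigma\,\partial^+_{i-1}e)\circ_{i-1}\big((\partial^-\sigma)\,e\big).$$
The first factor is an equivalence, so (F2) and induction on $i$ apply. Multiplication on the right is symmetric.

The cell $e_{n+1}$ is an identity in $G$. Suppose that $e_{k+1}$ is an equivalence and $k\ge3$. Lemma 2 applies to (5), so $\alpha$ is an equivalence. Its source is an equivalence, hence so is its target, and hence so is $e_k$. Descending, we find that $e_3$ is an equivalence.

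By (∗), all 2-cells in the image of $\chi$ are equivalent to $1$ in $G$. This includes $a\circ a'$ and $\vartheta$. So (5) for $k=2$ exhibits $1_s$ as a retract of $a'\circ a$ in $h_2G(x,x)$. By Lemma 3, $a$ and $a'$ are equivalences.

Lemma 6 handles the tower, and Lemma 5 then handles $b,b',f,g$. Finally, each $\gamma$ is an equivalence by (F2), because its whiskering $\mathrm{tr}\,T_1\gamma=\chi\beta$ is one. ∎

**Existence in Theorems A and D.** Proposition 8 gives existence in Theorem D. By (S1), (S2) and Theorem B, $\Phi E$ is the $\omega$-presentation required in Theorem A.

For finite $n\ge3$, the category $\tau_{n-1}E$ is presented by $E_{n-1}$ and five relations. The two tower relations coincide. The relation $q$ follows from $p$ and $\gamma$, by Lemma 7. Keep the remaining three relations and apply $\Phi$. The result has the stated numbers of cells, and (S2) and Theorem B apply to it. ∎

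## 7. The lower bound

Let $Q$ be any coherent $n$-presentation, $3\le n\le\omega$. Theorem B gives $Q\to|Q|\to\mathrm{Adj}$, where the second map is a trivial fibration. Each cell of $Q$ of dimension at least 2 *lies over* a 2-cell of $\mathrm{Adj}$. We have two lifting properties.

**(L1)** Cells of $\mathrm{Adj}$ of dimension at most $n$, including identities, lift to $Q$ with any prescribed lift of their boundary.

**(L2)** For $4\le k\le n+1$, any two parallel $(k-1)$-cells of $Q$ are joined by a zigzag of $k$-cells.

Choose lifts of $X,Y,l,r,\eta,\varepsilon$ and denote them by the same letters. There are at least two objects. There is a 1-generator over $l$ and another over $r$. On 2-cells of $\mathrm{Adj}$, the length of the target minus the length of the source is additive under composition. It is positive on $\eta$ and negative on $\varepsilon$, so there are at least two 2-generators.

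For higher dimensions we use the standard $\omega$-category of iterated spans in a poset. Let $\Lambda$ be a poset in which any two elements with a common upper bound have a meet. A $k$-cell of $\mathrm{Sp}(\Lambda)$ is a table
$$(u_0^-,u_0^+;\ \dots;\ u_{k-1}^-,u_{k-1}^+;\ u_k)$$
in which each entry lies below both entries of the preceding row. Sources and targets truncate the table, and identities repeat the last entry. The composite $v\circ_ju$ keeps the rows before $j$, has $(u_j^-,v_j^+)$ in row $j$, and takes entrywise meets in later rows. The axioms hold row by row. This construction preserves finite products and is functorial for monotone maps that preserve these meets.

### 7.1 Four generators over $1_l$ and $1_r$

Define $Q\to\mathrm{Sp}(\{0<1\})$ on generators. A 2-generator over a non-identity 2-cell gets last entry $0$. Every other generator gets the largest last entry that its boundary permits. Call a cell *flat* if its last entry is $1$. Then:

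- a composite is flat exactly when both factors are;
- the source and target of a flat cell are flat;
- a generator of dimension at least 3 is flat exactly when its source and target are;
- flat cells lie over identity 2-cells.

Moreover, every cell over the identity of $1_X$ or $1_Y$ is flat. Indeed, by (S3), all its factors lie over that same identity, so the claim follows by induction on dimension.

The snake $S_l$ is not flat, lies over $1_l$, and is parallel to $1_l$. Let $3\le k\le n$, and let $v$ be a non-flat $(k-1)$-cell over $1_l$ that is parallel to the iterated identity of $l$. By (L1) there are $k$-cells $\alpha:1\to v$ and $\alpha':v\to1$. Then $\alpha'\circ\alpha$ is a non-flat $k$-cell of the same kind. So such cells exist in every dimension from 2 to $n$.

Decompose $\alpha$ into whiskered $k$-generators. One of them, say $W\gamma$, has flat source and non-flat target. Its whiskers and $\partial^-\gamma$ are then flat, so $\partial^+\gamma$ is not.

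All factors of the flat cell $W\partial^-\gamma$ lie over identities of words, and their composite lies over $1_l$. Hence $\gamma$ lies over the identity of a subword of $l$. This subword is nonempty, because $\partial^+\gamma$ is not flat.

We have found a $k$-generator over $1_l$ with flat source and non-flat target. In the same way, $\alpha'$ gives one with non-flat source and flat target. Repeating the argument for $r$ gives **four distinct $k$-generators** for each $3\le k\le n$.

If $n$ is finite, apply the same argument to a zigzag from (L2). This gives **two relations**, one over $1_l$ and one over $1_r$, each with one flat side.

In dimensions $k\ge4$, all the generators just found have flat 2-source.

### 7.2 One more generator

**Lemma 9.** For each finite $k$ with $4\le k\le n+1$, some $k$-generator has non-flat 2-source.

*Proof.* Let $\Lambda_{ij}$ be the poset of partial functions $\{1,\dots,i\}\rightharpoonup\{1,\dots,j\}$, ordered by inclusion of graphs. Composition and ordered disjoint union preserve meets of pairs with a common upper bound. For composition, this says
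$$(u\circ v)\cap(u'\circ v')=(u\cap u')\circ(v\cap v'),$$
which holds because $v$ and $v'$ agree wherever both are defined.

So there is a strict monoidal $\omega$-category $M$ whose objects are the natural numbers, with tensor product given by addition and $M(i,j)=\mathrm{Sp}(\Lambda_{ij})$. Let $D$ be the coloured $\omega$-category with one object of each colour, all four homs equal to $M$, and composition given by the tensor product. By (2), a cell of $\Phi D$ of dimension $m\ge2$ is a 2-cell of $\mathrm{Adj}$ with an $(m-2)$-cell of $M$ on each strand.

Define $\rho:Q\to\Phi D$ over $\mathrm{Adj}$ on generators as follows.

- For a 2-generator, label every strand $0$ if the generator is flat, and $1$ otherwise.
- For a higher generator, label each strand by the table that has the required boundary and whose last entry is the empty function.

Suppose that every $k$-generator has flat 2-source. All labels on that source are $0$, and $M(0,j)$ is terminal. Since $k\ge4$, the map $\rho$ sends all $k$-generators, and hence all $k$-cells, to identities. By (L2), parallel $(k-1)$-cells then have equal images under $\rho$.

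The snake $S_l$ lies over $1_l$, which has a single strand. Its label $i$ is positive, because $S_l$ is not flat and composition produces no closed strands. By (L1), choose 3-cells $S_l\to1_l\to S_l$, with composite $v_3$. The label of $v_3$ factors through $0$, so it is the empty function.

For $3\le m<k-1$, use (L1) to choose cells $1\to v_m\to1$, where $1$ is the iterated identity of $S_l$. Let $v_{m+1}$ be their composite. Entries decrease along a table, so by induction the last entry of each $\rho(v_m)$ is empty.

Now $v_{k-1}$ is parallel to the iterated identity of $S_l$. The last entry of the image of that identity is the identity function on $\{1,\dots,i\}$, which is not empty. This is a contradiction. ∎

Thus $Q$ has at least four 3-generators and at least five $k$-generators for $4\le k\le n$. If $n$ is finite, it has at least three relations. This completes the proof of Theorem A.

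For Theorem D, let $E$ be a contractible polygraph with at least two objects. Colour it using both colours. By (S2) and Theorem B, $\Phi E$ is coherent. The lower bound for $E$ now follows from Theorem A and (S1). ∎

## 8. One swallowtail suffices

Fix any contractible polygraph $J$ with two objects and a chosen 1-generator between them. To *invert* a $k$-cell means to glue the iterated suspension $\Sigma^{k-1}J$ along it. This makes the cell and all the new generators equivalences. It does not change homology, because a contractible polygraph has the homology of a point [M].

**Corollary 10.** The following polygraphs are coherent $\omega$-presentations. Their $(n+1)$-skeleta are therefore coherent $n$-presentations.

1. Take $X,Y,l,r,\eta,\varepsilon$, the 3-cells $a:S_l\to1_l$ and $b:S_r\to1_r$, and one swallowtail 4-cell $\sigma:\varepsilon\circ_1ar\to\varepsilon\circ_1lb$. Invert $a$, $b$ and $\sigma$.
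2. Let $U_0$ consist of two objects, put $U_{m+1}=\Phi U_m$, and always colour $X\in L$ and $Y\in R$. The union $U$ has exactly two generators in each dimension. Invert those of dimension at least 3.

*Proof.* The first polygraph is $\Phi E$, where $E$ has generators $x,y,f,g,a,b$ and $\sigma:fa\to bf$, with $a,b,\sigma$ inverted. Here $da=db=-(f+g)$ and $d\sigma=b-a$.

For the second, note that $U=\Phi U$. So the polygraph is $\Phi E$, where $E$ is $U$ with its generators of dimension at least 2 inverted. In each degree $k\ge2$, the two generators of $U$ have as boundaries plus and minus the sum of the two $(k-1)$-generators. This holds for $\eta$ and $\varepsilon$, and $\Phi$ shifts the differential.

In both cases $E$ is a groupoid, $\tau_1E=I$, and $H_k(\lambda E)=0$ for $k\ge2$. Apply Lemma 4, (S2) and Theorem B. The statement about skeleta follows from (F3). ∎

Part 1 establishes the principle conjectured in [A2], in the following form: beyond one swallowtail, only invertibility data are needed, and any coherent choice of such data works. Part 2 gives a strict version of the presentation by a sphere, with two cells in each dimension, that was asked for in [DKSS].

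## References

- [Ab] F. Abellán, *Free bifibrations of (∞,2)-categories, 2-simplicial objects and the walking adjunction*, arXiv:2609.17282.
- [A1] M. Araújo, *Coherence for adjunctions in a 3-category via string diagrams*, Compositionality 4 (2022), arXiv:2104.09897.
- [A2] M. Araújo, *Coherence for adjunctions in a 4-category*, arXiv:2207.02935.
- [AL] D. Ara, M. Lucas, *The folk model category structure on strict ω-categories is monoidal*, Theory Appl. Categ. 35 (2020).
- [DKSS] T. Dyckerhoff, M. Kapranov, V. Schechtman, Y. Soibelman, *Spherical adjunctions of stable ∞-categories and the relative S-construction*, arXiv:2106.02873.
- [FHM] S. Fujii, K. Hoshino, Y. Maehara, *ω-equifibrations between strict and weak ω-categories*, arXiv:2511.09849.
- [H] A. Hadzihasanovic, *Polarised noncrossing partitions and the coherent self-dual ω-equivalence*, arXiv:2607.05592.
- [HLOR] A. Hadzihasanovic, F. Loubaton, V. Ozornova, M. Rovelli, *A model for the coherent walking ω-equivalence*, Proc. Amer. Math. Soc. (2025).
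- [KL] G. M. Kelly, M. L. Laplaza, *Coherence for compact closed categories*, J. Pure Appl. Algebra 19 (1980).
- [LMW] Y. Lafont, F. Métayer, K. Worytkiewicz, *A folk model structure on omega-cat*, Adv. Math. 224 (2010).
- [M] F. Métayer, *Resolutions by polygraphs*, Theory Appl. Categ. 11 (2003).
- [Pol] D. Ara, A. Burroni, Y. Guiraud, P. Malbos, F. Métayer, S. Mimram, *Polygraphs: From Rewriting to Higher Categories*, arXiv:2312.00429.
- [RR] L. Riva, M. Rovelli, *Zigzags and free adjunctions*, arXiv:2510.05371.
- [RS] E. Riehl, M. Shulman, *A type theory for synthetic ∞-categories*, Higher Structures 1 (2017).
- [RV] E. Riehl, D. Verity, *Homotopy coherent adjunctions and the formal theory of monads*, Adv. Math. 286 (2016).
- [SS] S. Schanuel, R. Street, *The free adjunction*, Cahiers Topologie Géom. Différentielle Catég. 27 (1986).
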